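\documentclass[10pt]{amsart}

\usepackage{amssymb,amsmath,amsthm,amsfonts,mathrsfs}

\newcommand{\OO}{\mathscr{O}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Ap}{\mathcal{A}^p}
\newcommand{\Hom}{\textnormal{Hom}}
\newcommand{\Ext}{\textnormal{Ext}}
\newcommand{\Coh}{\textnormal{Coh}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Torsion in Fourier-Mukai transforms]{Torsion in Fourier-Mukai transforms and stable complexes on elliptic fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{elliptic fibrations, Fourier-Mukai transforms, polynomial stability, moduli of complexes.}
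\subjclass[2010]{Primary 14J60; Secondary: 14J27, 14J30}

\begin{abstract}
We give short proofs of Lo's criteria for a 2-term complex on an elliptic fibration to have a torsion-free Fourier-Mukai transform. Lo's main application is an open immersion from a moduli stack of polynomial semistable complexes on an elliptic threefold to a moduli stack of Gieseker stable sheaves. We show that this theorem is false as stated, already for the product of an elliptic curve and a plane. For each Chern character, we determine the exact locus on which it holds, and show that it holds on the whole stack after a twist by a line bundle. The existence of a tame moduli space follows in full.
\end{abstract}

\maketitle

\section{Introduction}

A relative Fourier-Mukai transform $\Psi : D(X) \to D(Y)$ between dual elliptic fibrations lets us compare moduli problems on $X$ and $Y$. Bridgeland \cite{FMTes} made this comparison for stable sheaves on surfaces, and Bridgeland-Maciocia \cite{BMef} did so on threefolds. Stability on the general fibre is easy to follow through $\Psi$. The real work lies in showing that the transform has no torsion.

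In \cite{Lo}, Lo took up this problem for 2-term complexes. He gave a criterion for torsion-freeness \cite[Theorem 2.17]{Lo}, and developed it into an equivalence of categories \cite[Theorem 4.1]{Lo}. His main theorem on moduli \cite[Theorem 3.1]{Lo} concerns elliptic threefolds whose fibres are Cohen-Macaulay with trivial dualising sheaves. It asserts that $\Psi$ induces an open immersion
\begin{equation}\label{eq-claim}
  \MM^{\sigma,\sigma^\ast,P}_{\mu<b/a} \hookrightarrow \MM^s
\end{equation}
from a stack of polynomial semistable complexes on $X$ to the stack of Gieseker stable torsion-free sheaves on $Y$ for some polarisation, and hence that the former has a tame moduli space. The proof rests on \cite[Theorem 2.19]{Lo}, according to which every reflexive WIT$_1$ sheaf meets the criterion. Chuang-Lo \cite{CL} carried the same argument to higher dimensions, and we know of no other treatment.

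\subsection{Overview of results}

The assertion \eqref{eq-claim} cannot be proved at its stated strength, because it is false. Let $X = C \times \mathbb{P}^2$ with $C$ an elliptic curve, and let $\Psi$ be the Poincar\'{e} transform. Take a surjection $V \to M$ on $C$ from a stable bundle of negative degree to a line bundle of positive degree, and a line $\Gamma \subset \mathbb{P}^2$. Then
\[
  F = \ker \, (V \boxtimes \OO \to M \boxtimes \OO_\Gamma)
\]
is a WIT$_1$ vector bundle whose transform contains the torsion sheaf $\hat{M} \boxtimes \OO_\Gamma$. In Theorem \ref{theorem-counter} we check that, for any $\sigma$ and $\sigma^\ast$, some such $F[1]$ lies in the left-hand side of \eqref{eq-claim}. This disproves \cite[Theorem 2.19, Corollary 2.21, Theorem 3.1]{Lo} and \cite[Theorem 3.16]{CL}.

What is true is the following. We make no assumption on the singular fibres, and use no result of \cite{Lo}.
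\begin{itemize}
\item The criterion and the equivalence of categories hold exactly as stated (Theorems \ref{theorem-criterion} and \ref{theorem-equiv}).
\item For a fixed Chern character, \eqref{eq-claim} holds on an explicit open substack, and every object outside this substack has a transform with torsion (Theorem \ref{theorem-main}(a)).
\item For a fixed Chern character, \eqref{eq-claim} holds on the whole stack if we first twist by a sufficiently negative line bundle (Theorem \ref{theorem-main}(b)).
\item The tame moduli space exists as stated, even without the condition $\mu < b/a$ (Theorem \ref{theorem-main}(c)).
\end{itemize}
Theorem \ref{theorem-counter} also shows that fixing the Chern character is necessary, both for the polarisation in (a) and for the twist in (b).

The simplification comes from Lemma \ref{lemma-key}, which applies the left exactness of the inverse transform to a subsheaf supported over a prescribed closed subset of the base. It replaces the study of three torsion pairs in \cite[Section 2.4]{Lo}, and it handles a complex directly, without first treating its cohomology sheaves. One computation of the groups $\Ext^i(\Psi E,\OO_y)$ then takes the place of the five-step argument for \cite[Theorem 2.19]{Lo}. The generisation and constructibility arguments of \cite[Section 3.2]{Lo} reduce to the openness of a projection.

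Several of the ideas we use are due to others. Detecting torsion by moving a Hom space across the equivalence is the method of \cite[Lemma 9.4]{BMef} and of \cite{Lo}, whose proofs of Theorems 3.1 and 4.1 contain special cases of the argument for Lemma \ref{lemma-key}. Twisting before transforming is borrowed from the proof of \cite[Theorem 1.4]{BMef}, and Lemma \ref{lemma-pol} is a uniform version of \cite[Lemma 2.1]{BMef}. The bundle $F$ above is an elementary modification, a tool used on elliptic surfaces by Friedman \cite{Friedman}. That special fibres can obstruct the flatness of a transform over the base was observed in \cite[Corollary 1.3]{HRP}.

\subsection{Notation}

We work over $\mathbb{C}$. Sheaves are coherent, and $D(X)$ is the bounded derived category of $\Coh(X)$. A \emph{2-term complex} is an object $E \in D(X)$ with $H^i(E)=0$ for $i \neq -1,0$. We write $\Coh_{\leq k}(X)$ for the sheaves of dimension at most $k$, and $\Coh_{\geq k}(X)$ for those with no nonzero subsheaf of dimension less than $k$. The slope with respect to an ample class $\omega$ is $\mu_\omega$. Results of \cite{FMTes, CL, HRP, Lo3, Lo} are numbered as in their arXiv versions.

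\subsection{A review of polynomial stability conditions}\label{section-poly}

Let $X$ be a smooth projective threefold. The polynomial stabilities \cite{Bayer} that concern us have as their heart the category $\Ap$ of 2-term complexes with $H^0 \in \Coh_{\leq 1}(X)$ and $H^{-1} \in \Coh_{\geq 2}(X)$. The central charge is
\[
  Z(E)(m) = \int_X \sum_{k=0}^3 \rho_k \omega^k m^k \, ch(E)\cdot U,
\]
where $\omega$ is an ample real class, $U$ is $1$ plus terms of positive degree, and each $\rho_k/\rho_{k+1}$ has positive imaginary part. An object $E \in \Ap$ is semistable if no nonzero subobject has larger phase than $E$ for $m \gg 0$.

Let $\theta_0,\theta_1,\theta_2,\theta_3 \in (0,1]$ be the phases of $\rho_0,\rho_1,-\rho_2,-\rho_3$. If $E\in\Ap$ has support of dimension $k$, its phase tends to $\theta_k$ as $m \to \infty$. The stabilities of types V2 and V3 in \cite[Section 2]{Lo3} satisfy
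\[
  \text{V2:}\quad \theta_0,\theta_2 > \theta_3 > \theta_1, \qquad\qquad \text{V3:}\quad \theta_0,\theta_1,\theta_2 > \theta_3 .
\]
Throughout, $\sigma$ is of type V2 and $\sigma^\ast$ is of type V3.

Let $\DD_X$ be the stack of complexes on $X$ without negative self-extensions. It is algebraic and locally of finite type \cite{Lieblich}. The objects of nonzero rank that are semistable for both $\sigma$ and $\sigma^\ast$ form an open substack $\MM^{\sigma,\sigma^\ast} \subset \DD_X$, which is of finite type once the Chern character is fixed; see \cite[Lemma 3.4, Remark 4.4]{Lo3} and \cite[Section 4.1]{CL}. We take this construction as given. It applies to any smooth projective threefold and involves no Fourier-Mukai transform.

\section{Complexes and their transforms}

\subsection{Outline of strategy}

Suppose $E$ is a 2-term complex on an elliptic threefold which is a shifted vector bundle away from finitely many fibres. Over the rest of the base, $\Psi E$ has homological dimension at most one, so its torsion can be seen at points of codimension one. After a negative twist, Serre vanishing even makes it locally free there. Torsion on the finitely many remaining fibres would give a nonzero map to $E$ from a sheaf of dimension at most one, and $\sigma^\ast$-semistability forbids this.

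\subsection{More notation and preliminaries}

Let $\pi : X \to S$ be an elliptic surface or threefold. Thus $\pi$ is a flat morphism of smooth projective varieties, its general fibre is a smooth curve of genus one, and $K_X$ has degree zero on curves in fibres. Write $r$ for rank, $d$ for degree on a general fibre, and $\mu = d/r$.

Let $\hat{\pi} : Y \to S$ be the dual fibration attached by \cite[Theorem 5.3]{FMTes} or \cite[Theorem 9.1]{BMef} to a matrix $\left(\begin{smallmatrix} c & a \\ d & b\end{smallmatrix}\right) \in \mathrm{SL}_2(\mathbb{Z})$ with $a>0$. It comes with integral functors $\Phi : D(Y) \to D(X)$ and $\Psi : D(X) \to D(Y)$. We put $\Phi^i = H^i\circ\Phi$ and $\Psi^i = H^i\circ\Psi$, and use the following standard properties (see \cite[Sections 3--6]{FMTes} and \cite[Sections 8, 9]{BMef}).
\begin{itemize}
\item[(F1)] The kernel $\PP$ of $\Phi$ and the kernel of $\Psi$ are sheaves on $X\times_S Y$, flat over both factors. We have $\Phi\Psi \cong [-1]$ and $\Psi\Phi \cong [-1]$.
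\item[(F2)] For general $s \in S$, derived restriction to the fibres over $s$ intertwines $\Phi,\Psi$ with equivalences $\Phi_s,\Psi_s$ between $D(Y_s)$ and $D(X_s)$. These act on rank and degree by $\left(\begin{smallmatrix} c & a \\ d & b\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix} -b & a \\ d & -c\end{smallmatrix}\right)$, respectively.
\end{itemize}
The functors $\Phi_s,\Psi_s$ take a simple sheaf to a simple sheaf placed in degree $0$ or $1$, and the simple sheaves of positive rank on an elliptic curve are the stable bundles \cite[Proposition 3.3, Remark 3.4]{FMTes}. The sign of the rank determines which degree occurs. Hence:
\begin{itemize}
\item[(F3)] For general $s$, the functors $\Psi_s[1]$ and $\Phi_s$ are inverse bijections between stable bundles of slope $<b/a$ on $X_s$ and stable bundles of slope $>-c/a$ on $Y_s$.
\end{itemize}
By generic flatness, restricting a given complex to a general fibre commutes with taking cohomology sheaves. We use this without comment.

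An object is \emph{supported over} a closed subset $Z \subset S$ if its support lies in the preimage of $Z$. By (F1), both functors preserve this property, and take sheaves to complexes in degrees $0$ and $1$. Let $\BB_X$ consist of the sheaves supported over some $Z \neq S$; these are the sheaves with $r=d=0$. Let $\BB_X^\circ$ consist of the sheaves $F$ with $\Hom(\BB_X,F)=0$, and define $\BB_Y$ like $\BB_X$. If a sheaf on $Y$ is torsion-free on the general fibre, then its torsion subsheaf lies in $\BB_Y$.

A sheaf $F$ is $\Psi$-WIT$_i$ if $\hat{F} := \Psi F[i]$ is a sheaf, and $W_{i,X}$ is the category of such $F$. Every 0-dimensional sheaf lies in $\BB_X\cap W_{0,X}$. For a 2-term complex $E$, the object $\Psi E$ sits in degrees $-1,0,1$, with
\begin{equation}\label{eq-outer}
  \Psi^{-1}(E) = \Psi^0(H^{-1}(E)), \qquad \Psi^1(E) = \Psi^1(H^0(E)),
\end{equation}
and with an exact sequence
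\begin{equation}\label{eq-middle}
  0 \to \Psi^1(H^{-1}(E)) \to \Psi^0(E) \to \Psi^0(H^0(E)) \to 0.
\end{equation}
Following \cite{Lo}, we say $E$ has \emph{property (P)} if $H^{-1}(E)$ restricts to a stable vector bundle on the general fibre.

\subsection{Criteria for torsion-freeness}

The first lemma is a version of \cite[Lemma 6.4]{FMTes} for complexes.

\begin{lemma}\label{lemma-sheaf}
Let $E$ be a 2-term complex with property (P), such that $H^{-1}(E) \in \BB_X^\circ$, $\mu(H^{-1}(E))<b/a$ and $H^0(E) \in \BB_X \cap W_{0,X}$. Then $\Psi E$ is a sheaf, and it restricts to a stable bundle of slope $>-c/a$ on the general fibre.
\end{lemma}

\begin{proof}
By (F2) and (F3), the derived restriction of $\Psi E$ to a general fibre is such a bundle. So $T := \Psi^{-1}(E)$ lies in $\BB_Y$, and
\[
  \Hom(T,T) \cong \Hom(T[1],\Psi E) \cong \Hom(\Phi T[2],E) \cong \Hom(\Phi^1(T),H^{-1}(E)) = 0.
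\]
Thus $T=0$. Also $\Psi^1(E)=0$ by \eqref{eq-outer}.
\end{proof}

\begin{lemma}\label{lemma-key}
Let $E$ be a 2-term complex with $H^{-1}(E) \in \BB_X^\circ$, such that $G := \Psi E$ is a sheaf. For a closed subset $Z \subsetneq S$, the following are equivalent:
\begin{itemize}
\item[(i)] $G$ has no nonzero subsheaf supported over $Z$;
\item[(ii)] $\Hom(A,E)=0$ for every $A \in W_{0,X}$ supported over $Z$.
\end{itemize}
In particular, if $G$ is torsion-free on the general fibre, then $G$ is torsion-free if and only if $\Hom(\BB_X\cap W_{0,X},E)=0$.
\end{lemma}

\begin{proof}
Since $\Hom(A,E) \cong \Hom(\hat{A},G)$, (i) implies (ii). Assume (ii), and let $T \subset G$ be supported over $Z$. As $\Phi^0$ is left exact, $\Phi^0(T)$ is a subsheaf of $\Phi^0(G) = H^{-1}(E)$. It lies in $\BB_X$, so it is zero. Therefore $A := \Phi T[1]$ is a sheaf supported over $Z$ with $\Psi A \cong T$. Then $\Hom(T,G) \cong \Hom(A,E)=0$, and $T=0$. For the last assertion, let $Z$ vary.
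\end{proof}

Taking $E=F[1]$, we obtain \cite[Theorem 2.17]{Lo}:

\begin{theorem}\label{theorem-criterion}
Let $F$ be a torsion-free $\Psi$-WIT$_1$ sheaf on $X$ such that $\hat{F}$ is torsion-free on the general fibre. Then $\hat{F}$ is torsion-free if and only if $\Ext^1(\BB_X\cap W_{0,X},F)=0$. \qed
\end{theorem}

Now let $X$ be a threefold. Call a 2-term complex $E$ \emph{admissible} if $F := H^{-1}(E)$ is reflexive, $H^0(E) \in \Coh_{\leq 0}(X)$, and $\Hom(\Coh_{\leq 1}(X),E)=0$. There are then only finitely many points where $F$ is not locally free or $H^0(E)$ is nonzero. Let $Z_E \subset S$ be their image. Writing $\PP_y = \Phi(\OO_y)$, which is a sheaf on the fibre of $\pi$ over $\hat{\pi}(y)$, we define
\[
  J(E) := \{ y \in Y : \hat{\pi}(y) \notin Z_E \text{ and } H^1(X,F^\ast \otimes \PP_y) \neq 0 \}.
\]
The next result is our replacement for \cite[Theorem 2.19]{Lo}.

\begin{theorem}\label{theorem-jump}
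Let $E$ be an admissible complex such that $G := \Psi E$ is a sheaf. Then $G$ is torsion-free if and only if $\dim J(E) \leq 1$.
\end{theorem}

\begin{proof}
Put $Y' = Y \setminus \hat{\pi}^{-1}(Z_E)$. For $y \in Y'$, the complex $\Phi G \cong E[-1]$ agrees with the vector bundle $F$ near the support of $\PP_y$. Hence
\[
  \Ext^i_Y(G,\OO_y) \cong \Ext^i_X(E[-1],\PP_y) \cong H^i(X,F^\ast\otimes\PP_y).
\]
The case $i=1$ shows that $J(E)$ is the closed subset of $Y'$ where $G$ is not locally free. If $G$ is torsion-free, this has codimension at least two.

Conversely, suppose $\dim J(E) \leq 1$. The groups above vanish for $i \geq 2$, so $G|_{Y'}$ has homological dimension at most one. By the Auslander-Buchsbaum formula, its associated points have codimension at most one. It is free at every point of codimension one, so it is torsion-free. The torsion subsheaf of $G$ is therefore supported over $Z_E$. Since $Z_E$ is finite, all sheaves on $X$ supported over it lie in $\Coh_{\leq 1}(X)$. By admissibility and Lemma \ref{lemma-key}, the torsion subsheaf is zero.
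\end{proof}

\section{Application: moduli of stable complexes}

\subsection{An open immersion of moduli stacks}

Let $X$ be an elliptic threefold. The objects of $\MM^{\sigma,\sigma^\ast}$ with property (P) form a substack $\MM^{\sigma,\sigma^\ast,P}$, which is open by Lemma \ref{lemma-adm} and Proposition \ref{pro-open} below. A subscript $v$ fixes the Chern character $v \in H^\ast(X,\mathbb{Q})$. The subscript $\mu<b/a$ imposes $\mu(H^{-1}(E))<b/a$, a condition that depends only on $v$. We write $\MM^s_\ell$ for the stack of torsion-free sheaves on $Y$ that are Gieseker stable for a polarisation $\ell$.

\begin{theorem}\label{theorem-main}
Let $\pi : X \to S$ be an elliptic threefold, and fix a Chern character $v$ of nonzero rank.
\begin{itemize}
\item[(a)] Suppose $v$ satisfies $\mu<b/a$. The objects $E$ with $\dim J(E) \leq 1$ form an open substack of $\MM^{\sigma,\sigma^\ast,P}_v$, and $\Psi$ induces an open immersion of this substack into $\MM^s_\ell$ for some $\ell$. For every other object $E$, the sheaf $\Psi E$ has torsion.
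\item[(b)] Let $L$ be an ample line bundle on $X$. For each $n \gg 0$, there is a polarisation $\ell$ such that $E \mapsto \Psi(E\otimes L^{-n})$ is an open immersion
\[
  \MM^{\sigma,\sigma^\ast,P}_v \hookrightarrow \MM^s_\ell .
\]
\item[(c)] The stacks $\MM^{\sigma,\sigma^\ast,P}$ and $\MM^{\sigma,\sigma^\ast,P}_{\mu<b/a}$ admit tame moduli spaces in the sense of Alper. These are disjoint unions of quasi-projective schemes.
\end{itemize}
\end{theorem}

We need two lemmas. The first is essentially contained in \cite[Section 3]{Lo3}.

\begin{lemma}\label{lemma-adm}
Every object $E$ of $\MM^{\sigma,\sigma^\ast}$ is admissible.
\end{lemma}

\begin{proof}
The phase of $E$ tends to $\theta_3$. Since $H^0(E)$ is a quotient of $E$ in $\Ap$ and $\theta_1<\theta_3$ for $\sigma$, we have $H^0(E) \in \Coh_{\leq 0}(X)$. Since $\Coh_{\leq 1}(X)$ is closed under quotients in $\Ap$ and $\theta_0,\theta_1>\theta_3$ for $\sigma^\ast$, we have $\Hom(\Coh_{\leq 1}(X),E)=0$. If the torsion subsheaf $T$ of $F=H^{-1}(E)$ were nonzero, then $T[1]$ would be a subobject with limiting phase $\theta_2>\theta_3$. So $F$ is torsion-free, and $Q = F^{\ast\ast}/F$ lies in $\Coh_{\leq 1}(X)$. Finally, $\Ext^1(Q,F)$ injects into $\Hom(Q,E)=0$. Thus $Q$ is a direct summand of $F^{\ast\ast}$, and so $Q=0$.
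\end{proof}

\begin{lemma}\label{lemma-pol}
Consider a bounded family of torsion-free sheaves $G$ on $Y$, each stable on the general fibre. Then there is one polarisation for which all of them are slope stable.
\end{lemma}

\begin{proof}
Let $H$ be an ample divisor on $Y$, and $\eta$ the pullback of an ample divisor on $S$. Choose $k$ so that every $G(kH)$ is globally generated. For a torsion-free quotient $Q$ of $G$ with $0<r(Q)<r(G)$, put $\Delta = r(G)c_1(Q)-r(Q)c_1(G)$.

As $Q(kH)$ is globally generated, $c_1(Q)+k\,r(Q)H$ is effective or zero. Only finitely many ranks and numerical classes $c_1(G)$ occur. Hence $\Delta H^2 \geq -\kappa$ and $\Delta H\eta \geq -\kappa$ for a constant $\kappa$ independent of $G$ and $Q$. Stability on the general fibre gives $\Delta\eta^2 \geq 1$. Therefore
\[
  \Delta\,(H+m\eta)^2 \geq m^2-2\kappa m-\kappa \quad\text{for } m \geq 0,
\]
and $\ell = H+m\eta$ works as soon as the right-hand side is positive.
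\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem-main}]
The kernel of an equivalence is unique \cite{Orlov}, so the kernels of $\Phi\Psi$ and $\Psi\Phi$ are shifted structure sheaves of the diagonals. Since integral functors commute with base change, $\Psi$ induces an isomorphism $\DD_X \cong \DD_Y$. Being a sheaf, being torsion-free and being stable are open conditions (see \cite[Proposition 2.3.1]{HL} for the last two), so $\MM^s_\ell$ is open in $\DD_Y$. An inclusion between open substacks of $\DD_Y$ can be checked on $\mathbb{C}$-points.

(a) We prove this for any open substack $\NN \subset \DD_X$ of finite type whose objects are admissible, have property (P), and satisfy $\mu<b/a$. By Lemma \ref{lemma-adm}, this includes $\MM^{\sigma,\sigma^\ast,P}_v$. By Lemma \ref{lemma-sheaf}, the open substack $\Psi(\NN) \subset \DD_Y$ consists of sheaves that are stable on the general fibre. By Theorem \ref{theorem-jump}, its open substack of torsion-free sheaves is given by $\dim J(E) \leq 1$. These sheaves form a bounded family because $\NN$ is of finite type. By Lemma \ref{lemma-pol}, they all lie in one $\MM^s_\ell$.

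(b) Tensoring with $L^{-n}$ is an automorphism of $\DD_X$. It preserves admissibility, property (P) and $Z_E$, and it lowers $\mu$ by $n\,d(L)$, where $d(L)>0$. By the proof of (a), it suffices to find $n_0$ such that $J(E\otimes L^{-n})$ is empty for all $n \geq n_0$ and all $E$ in $\MM^{\sigma,\sigma^\ast,P}_v$.

Choose an atlas $B$ of finite type for this stack, with family $\mathcal{E}$ on $X\times B$, and put $\mathcal{V} = H^1(\mathcal{E}^\vee)$, where $\vee$ is the derived dual. Let $q : (X\times_S Y)\times B \to Y\times B$ be the projection. Omitting pullbacks from the notation, Serre vanishing gives $n_0$ with
\[
  R^1q_\ast(\mathcal{V}\otimes L^n\otimes\PP)=0 \quad\text{for } n \geq n_0.
\]
The fibres of $q$ are curves, so $R^1q_\ast$ is right exact. Hence the restriction of $\mathcal{V}\otimes L^n\otimes\PP$ to the fibre over any closed point $(y,t)$ has no $H^1$. Let $E=\mathcal{E}_t$ and $F=H^{-1}(E)$, and suppose $s=\hat{\pi}(y)$ is not in $Z_E$. Then $\mathcal{E}[-1]$ is a vector bundle near $X_s\times\{t\}$, with dual $\mathcal{V}$. So the restriction in question is $(F\otimes L^{-n})^\ast\otimes\PP_y$, and $y \notin J(E\otimes L^{-n})$.

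(c) For a fixed Hilbert polynomial, the map from $\MM^s_\ell$ to the quasi-projective moduli scheme of stable sheaves is a tame moduli space \cite[Example 8.7]{Alper}, and in particular a homeomorphism. Any open substack is thus the preimage of an open subscheme, which is its tame moduli space. By (b), this applies to each $\MM^{\sigma,\sigma^\ast,P}_v$. Both stacks in (c) are disjoint unions of these.
\end{proof}

\subsection{Openness of property (P)}

\begin{pro}\label{pro-open}
Let $B$ be a scheme of finite type, and $\mathcal{E}$ a perfect complex on $X\times B$ whose fibres $\mathcal{E}_t$ are 2-term complexes with $H^0(\mathcal{E}_t) \in \BB_X$. Then the set of $t\in B$ for which $\mathcal{E}_t$ has property (P) is open.
\end{pro}

\begin{proof}
Let $W \subset S\times B$ be the set of $(s,t)$ such that $X_s$ is smooth and the derived restriction of $\mathcal{E}_t[-1]$ to $X_s$ is a stable vector bundle. The locus where a perfect complex is a vector bundle in degree $0$ is open, and is detected on derived fibres at points. As $\pi$ is proper and stability is open in families of bundles on curves, $W$ is open. Since $S$ is irreducible, $\mathcal{E}_t$ has property (P) exactly when $W$ meets $S\times\{t\}$. So our set is the image of $W$ under the open map $S\times B \to B$.
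\end{proof}

\section{The equivalence of categories}

In this section $X$ is an elliptic surface or threefold. Lemmas \ref{lemma-sheaf} and \ref{lemma-key} also give \cite[Theorem 4.1]{Lo}.

\begin{theorem}\label{theorem-equiv}
The functor $\Psi$ restricts to an equivalence between the following categories:
\begin{itemize}
\item[(i)] the category $\mathcal{C}_X$ of 2-term complexes $E$ with property (P) and $\mu(H^{-1}(E))<b/a$, such that
\[
 H^{-1}(E) \in \BB_X^\circ\cap W_{1,X}, \quad H^0(E) \in \BB_X\cap W_{0,X}, \quad \Hom(\BB_X\cap W_{0,X},E)=0;
\]
\item[(ii)] the category $\mathcal{C}_Y$ of torsion-free sheaves $G$ on $Y$ with $\mu(G)>-c/a$ that are stable on the general fibre.
\end{itemize}
Moreover, $G=\Psi E$ has the $\Phi$-WIT$_0$ subsheaf $\widehat{H^{-1}(E)}$, with $\Phi$-WIT$_1$ quotient $\widehat{H^0(E)} \in \BB_Y$.
\end{theorem}

In \cite{Lo}, the definition of $\mathcal{C}_Y$ also requires the $\Phi$-WIT$_1$ part of $G$ to lie in $\BB_Y$. The last assertion shows that this is automatic.

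\begin{proof}
If $E \in \mathcal{C}_X$, then $\Psi E \in \mathcal{C}_Y$ by Lemmas \ref{lemma-sheaf} and \ref{lemma-key}.

Conversely, let $G \in \mathcal{C}_Y$. Then $E = \Phi G[1]$ is a 2-term complex with $\Psi E \cong G$, so $H^{-1}(E) \in W_{1,X}$ and $H^0(E) \in W_{0,X}$ by \eqref{eq-outer}. By (F2) and (F3), $E$ has property (P), $\mu(H^{-1}(E))<b/a$, and $H^0(E) \in \BB_X$. For $A \in \BB_X$ we have
\[
  \Hom(A,H^{-1}(E)) \cong \Hom(A[1],E) \cong \Hom(\Psi A[1],G) \cong \Hom(\Psi^1(A),G)=0,
\]
so $H^{-1}(E) \in \BB_X^\circ$. Lemma \ref{lemma-key} gives the remaining vanishing, and so $E \in \mathcal{C}_X$. The last assertion is \eqref{eq-middle}.
\end{proof}

\section{Counterexamples}

Let $C$ be an elliptic curve with dual $\hat{C}$. Take $S=\mathbb{P}^2$, $X=C\times S$ and $Y=\hat{C}\times S$, and let $\PP$ be the pullback of the Poincar\'{e} bundle. The matrix is $\left(\begin{smallmatrix} 0 & 1 \\ -1 & 0\end{smallmatrix}\right)$, so $b/a=0$. All fibres are smooth, so $X$ meets the hypotheses of \cite[Theorems 2.19 and 3.1]{Lo}.

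We have $\Psi(V\boxtimes R) \cong \Psi_C(V)\boxtimes R$, where $\Psi_C$ is the transform on $C$. A stable bundle on $C$ of positive degree is $\Psi_C$-WIT$_0$. One of rank $r$ and degree $-e<0$ is $\Psi_C$-WIT$_1$, and its transform is a bundle of rank $e$ and degree $r$.

\begin{theorem}\label{theorem-counter}
Let $\sigma$ and $\sigma^\ast$ be any polynomial stabilities of types V2 and V3 on $X=C\times\mathbb{P}^2$.
\begin{itemize}
\item[(a)] Let $L$ be any line bundle on $X$, for instance $\OO_X$. There is a vector bundle $F$ with $F[1]$ in $\MM^{\sigma,\sigma^\ast,P}_{\mu<0}$ such that $F\otimes L$ is $\Psi$-WIT$_1$, its transform has torsion, and
\[
  \Ext^1(\BB_X\cap W_{0,X},F\otimes L) \neq 0.
\]
\item[(b)] Let $\ell$ be any polarisation on $Y$. There is a vector bundle $F$ with $F[1]$ in $\MM^{\sigma,\sigma^\ast,P}_{\mu<0}$ whose transform is locally free, but not Gieseker semistable for $\ell$.
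\end{itemize}
\end{theorem}

The next lemma is proved in \cite[Section 3]{Lo3} for coprime rank and degree. The argument does not need that assumption.

\begin{lemma}\label{lemma-bundle}
Consider a polynomial stability of type V2 or V3 with ample class $\omega$. If $F$ is a $\mu_\omega$-stable vector bundle, then $F[1]$ is semistable.
\end{lemma}

\begin{proof}
Let $0 \to A \to F[1] \to B \to 0$ be exact in $\Ap$ with $A,B \neq 0$, and put $F'=H^{-1}(A) \subset F$. As $F$ is locally free, $\Ext^1(\Coh_{\leq 1}(X),F)=0$, and so $F' \neq 0$. If $r(F')=r(F)$, then $B=H^{-1}(B)[1]$ has 2-dimensional support and limiting phase $\theta_2>\theta_3$. If $r(F')<r(F)$, then
\[
  \frac{Z(A)(m)}{Z(F[1])(m)} = \frac{r(F')}{r(F)}\left(1+\frac{\rho_2}{\rho_3}\cdot\frac{\mu_\omega(F')-\mu_\omega(F)}{\omega^3\, m}+O(m^{-2})\right)
\]
has negative imaginary part for $m \gg 0$. In both cases $A$ has smaller phase than $F[1]$.
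\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem-counter}]
Fix a line bundle $M$ on $C$ with $\deg M \geq -1$, and a smooth curve $\Gamma \subset \mathbb{P}^2$ of degree $k$. For $j \geq 2$, let $V$ be a stable bundle on $C$ of rank $2$ and degree $-2j-1$. Then $V^\ast\otimes M$ is stable of slope greater than $1$, hence globally generated, and its general section vanishes nowhere. This gives a surjection $V \to M$, whose kernel $K$ is a line bundle of degree at most $-2j$. Define $F$ by
\begin{equation}\label{eq-F1}
  0 \to F \to V\boxtimes\OO \to M\boxtimes\OO_\Gamma \to 0.
\end{equation}
Since $F$ is the preimage of $M\boxtimes\OO(-\Gamma)$ in $V\boxtimes\OO$, we also have
\begin{equation}\label{eq-F2}
  0 \to K\boxtimes\OO \to F \to M\boxtimes\OO(-k) \to 0.
\end{equation}
So $F$ is locally free. It restricts to $V$ over each point outside $\Gamma$, so $F[1]$ has property (P) and $\mu(F)<0$.

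Every ample class $\omega$ on $X$ is a positive multiple of $\tau[\mathrm{pt}\times\mathbb{P}^2]+[C\times\mathrm{line}]$ for some $\tau>0$. After rescaling $\omega$, we have
\[
  \mu_\omega(N\boxtimes\OO(i)) = \deg N+2\tau i, \qquad \mu_\omega(F) = -j-\tfrac12-\tau k
\]
for line bundles $N$ on $C$. We claim that $F$ is $\mu_\omega$-stable when $j>\tau k+\frac12$. A saturated subsheaf of rank one is a line bundle, so it has the form $N\boxtimes\OO(i)$. It embeds in $V\boxtimes\OO$, which forces $i \leq 0$ and $\deg N \leq -j-1$. If $i \leq -k$, its slope is at most $-j-1-2\tau k<\mu_\omega(F)$. If $i>-k$, it has no nonzero map to $M\boxtimes\OO(-k)$. It then lies in $K\boxtimes\OO$, and its slope is at most $-2j<\mu_\omega(F)$. This proves the claim.

Applying the claim and Lemma \ref{lemma-bundle} to the ample classes of $\sigma$ and $\sigma^\ast$, we see that $F[1]$ lies in $\MM^{\sigma,\sigma^\ast,P}_{\mu<0}$ for $j \gg 0$. It remains to choose $M$ and $k$.

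(a) Write $L=L_C\boxtimes\OO(i)$. Take $k=1$ and $M$ with $\deg(M\otimes L_C)>0$, and increase $j$ so that $\deg(V\otimes L_C)<0$. Then $A=(M\boxtimes\OO_\Gamma)\otimes L$ lies in $\BB_X\cap W_{0,X}$, while $(V\boxtimes\OO)\otimes L$ is $\Psi$-WIT$_1$. Tensor \eqref{eq-F1} with $L$. The resulting sequence does not split, as its middle term is torsion-free. Hence $\Ext^1(A,F\otimes L) \neq 0$. Applying $\Psi$ to it gives $\Psi^0(F\otimes L)=0$, and an injection of the nonzero torsion sheaf $\hat{A}$ into $\Psi^1(F\otimes L)$.

(b) Rescale $\ell$ to $\tau'[\mathrm{pt}\times\mathbb{P}^2]+[\hat{C}\times\mathrm{line}]$. Take $\deg M=-1$ and $k \geq 1/\tau'$. Then \eqref{eq-F2} transforms to an exact sequence of vector bundles
\[
  0 \to \hat{K}\boxtimes\OO \to \hat{F} \to \hat{M}\boxtimes\OO(-k) \to 0,
\]
where $\hat{K}$ and $\hat{M}$ have degree $1$ and ranks $2j$ and $1$. Therefore
\[
  \mu_\ell(\hat{F}) = \frac{2-2\tau'k}{2j+1} \leq 0 < \frac{1}{2j} = \mu_\ell(\hat{K}\boxtimes\OO),
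\]
and $\hat{F}$ is not even slope semistable.
\end{proof}

\begin{remark}
The gap in the proof of \cite[Theorem 2.19]{Lo} is in its Step 5. There, generic flatness along a curve in $S$ is used to identify the derived and underived restrictions of $\hat{F}$ over a general point $s$ of that curve, and so to conclude that $F|_{X_s}$ is WIT$_1$. This identification needs flatness of $\hat{F}$ over $S$ at $s$, which generic flatness along the curve does not supply. In Theorem \ref{theorem-counter}(a) with $L=\OO_X$, restricting \eqref{eq-F1} shows that $F|_{X_s}$ contains the WIT$_0$ sheaf $M$ for every $s \in \Gamma$. Accordingly $J(F[1])$ is the surface $\hat{C}\times\Gamma$.
\end{remark}

\end{document}
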